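\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cco}{\overline{\mathrm{co}}^*}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inj}{\hat{\otimes}_\ee}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Slicing indices of convex hulls]{Slicing indices of convex hulls and injective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that the Szlenk index of the weak*-closed convex hull of a weak*-compact set is the least gamma number not below the Szlenk index of the set. We extend this formula to the fragment and slice indices of every convexifiable measure of non-compactness which is homogeneous and translation invariant. The upper estimate needs only convexifiability, and it holds at each scale. We then compute the weak*-dentability index of the weak*-closed convex hull of any bounded set from a dyadic splitting rank of that set. As an application, we show that $Dz(X\inj Y)=\max\{Dz(X),Dz(Y)\}$ for non-zero $X$ and $Y$, unless the Szlenk and dentability indices of both spaces equal the same finite power of $\omega$. We determine the values which occur in that case.
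\end{abstract}

\maketitle

\section{Introduction}

The ordinal index which Szlenk \cite{Szlenk} devised for a universality problem now has several relatives. Those which remove slices rather than open sets preserve convexity, and are therefore suited to renorming. The convex Szlenk index governs asymptotically uniformly smooth norms \cite{GKL}, and the weak$^*$-dentability index governs uniformly smooth norms \cite{Lancien}. A dual ball is often given as the closed convex hull of a simple norming set, and one would like to read each index from that set. Causey \cite{Causey} did this for the Szlenk index. Here we do it for a general class of derivations, and for the dentability index.

We begin with the definitions. Scalars may be real or complex, and $\la x^*,x\ra$ means $\mathrm{Re}\,x^*(x)$. In a dual space $X^*$, topological terms refer to the weak$^*$ topology and metric terms to the norm. We write $\cco(K)$ for the closed convex hull of $K$. For $x\in X$ and $t\in\rr$, the open half-space $\{x^*:\la x^*,x\ra>t\}$ is abbreviated to $\{x>t\}$, and similarly for the other inequalities.

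Let $K\subset X^*$ be compact and $\ee>0$. The set $s_\ee(K)$ is what remains of $K$ after deleting every open set $V$ with $\diam(K\cap V)\leqslant\ee$. Deleting only the open half-spaces with this property gives $d_\ee(K)$. A derivation $D$ of this kind is iterated by $D^0(K)=K$ and $D^{\alpha+1}(K)=D(D^\alpha(K))$, with intersections at limit ordinals. Its \emph{index} on $K$ is the least $\alpha$ with $D^\alpha(K)=\varnothing$, or $\infty$ if there is none. The indices of $s_\ee$ and $d_\ee$ are $Sz_\ee(K)$ and $Dz_\ee(K)$. For these and all later indices, omitting $\ee$ means taking the supremum over $\ee>0$. The indices of a Banach space $X$ are those of $B_{X^*}$, and the indices of an operator $A:X\to Y$ are those of $A^*B_{Y^*}$.

The \emph{gamma numbers} are $0$, the ordinals $\omega^\xi$, and by convention $\infty$. The least gamma number which is at least $\alpha$ is $\Gamma(\alpha)$. Products are ordinal products, a product with a factor $\infty$ is $\infty$, and $\nn=\{1,2,\ldots\}$. The main theorem of \cite{Causey} states that
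\begin{equation}\label{eq:causey}
Sz(\cco(K))=\Gamma(Sz(K))\quad\text{for every compact }K\subset X^*.
\end{equation}

Following Lancien, Proch\'azka and Raja \cite{LPR}, a \emph{measure of non-compactness} on $X^*$ is a function $\eta$ from the compact sets to $[0,\infty)$ which vanishes on singletons and satisfies, for some constant $b>0$ and all $\lambda>0$,
$$\eta(A\cup A')=\max\{\eta(A),\eta(A')\},\qquad \eta(A+\lambda B_{X^*})\leqslant\eta(A)+b\lambda.$$
For $\kappa\geqslant1$, it is \emph{$\kappa$-convexifiable} if $\eta(\cco(A))\leqslant\kappa\eta(A)$ for all $A$. We call it \emph{affinely homogeneous} if $\eta(x^*+\lambda A)=\lambda\eta(A)$ for all $A$, $x^*$ and $\lambda>0$. The associated fragment derivation is
$$f_{\eta,\ee}(K)=\{x^*\in K:\eta(K\cap W)>\ee\text{ for every closed neighborhood }W\text{ of }x^*\},$$
and the slice derivation of a compact convex set $C$ is $c_{\eta,\ee}(C)=\cco(f_{\eta,\ee}(C))$. Their indices are denoted by $Sz^\eta_\ee$ and $Cz^\eta_\ee$. Our first theorem underlies all the others.

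\begin{theorem}\label{thm:main}
Let $\eta$ be a $\kappa$-convexifiable measure of non-compactness on $X^*$, let $K\subset RB_{X^*}$ be compact, and let $L=\cco(K)$.
\begin{enumerate}[(i)]
\item If $\delta>\kappa\ee>0$, then
$$Sz^\eta_\delta(L)\leqslant Cz^\eta_\delta(L)\leqslant Sz^\eta_\ee(K)\cdot N,$$
where $N\in\nn$ depends only on $bR/(\delta/\kappa-\ee)$. Moreover, for every ordinal $\xi$, $Sz^\eta_\ee(K)\leqslant\omega^\xi$ implies $Cz^\eta_\delta(L)\leqslant\omega^\xi$.
\item If $\eta$ is affinely homogeneous, then $Sz^\eta(L)=Cz^\eta(L)=\Gamma(Sz^\eta(K))$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:causey} is the case of the Hausdorff measure of non-compactness. Our proof uses neither \eqref{eq:causey} nor weakly null trees. The closest earlier result is in \cite{LPR}, where it is shown for separable $X$ that the iterates of order $\omega^n$, $n\in\nn$, of the Kuratowski measure are convexifiable. For abstract measures, the results of that paper need further hypotheses, such as an inclusion $f_{\eta,\ee}(K)\subset\lambda K$ with $\lambda<1$. The later refinements of \eqref{eq:causey} in \cite{CauseySum,CauseyQ} concern summability and power type for the Szlenk derivation. In Theorem \ref{thm:main} a single constant $\kappa$ serves for every $\xi$. No smaller one can, since for $\xi=0$ the last assertion of $(i)$ is $\kappa$-convexifiability itself.

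The dentability index is not of the form $Cz^\eta$, and no formula like \eqref{eq:causey} holds for it. Indeed, the set $\{0\}\cup\{e_n:n\in\nn\}$ has $Sz=Dz=2$ both in $\ell_2$ and in $\ell_1=c_0^*$, while its closed convex hull has dentability index $\omega$ in the first space and $\omega^2$ in the second. We therefore use a different rank.

For $\ee>0$, define classes $\cR^\alpha_\ee$ of bounded subsets of $X^*$ as follows. The class $\cR^0_\ee$ consists of the non-empty sets. A set $A$ belongs to $\cR_\ee^{\alpha+1}$ if there are $x\in B_X$ and $t\in\rr$ such that
$$A\cap\{x<t\}\in\cR^\alpha_\ee\quad\text{and}\quad A\cap\{x>t+\ee\}\in\cR^\alpha_\ee.$$
At limit ordinals we take intersections. The \emph{splitting rank} $Sp_\ee(A)$ is the least $\alpha$ with $A\notin\cR^\alpha_\ee$, or $\infty$. This is a metric form of Shelah's $2$-rank \cite{Shelah} and of the ordinal Littlestone dimension \cite{BHMVY}. When finite, it is essentially the sequential fat-shattering dimension of \cite{RST}. We also put
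$$\sigma(A)=\inf\{\ee>0:Sp_\ee(A)<\omega\},$$
which turns out to be a $1$-convexifiable measure of non-compactness.

\begin{theorem}\label{thm:dz}
Let $K$ be any subset of $RB_{X^*}$ and let $L=\cco(K)$.
\begin{enumerate}[(i)]
\item For $0<\ee<\delta$ there is $N\in\nn$, depending only on $\ee$, $\delta$ and $R$, such that
$$Dz_\delta(L)\leqslant Sp_\ee(K)\cdot N\quad\text{and}\quad Sp_\delta(K)\leqslant Dz_\ee(L)\cdot N.$$
\item $Dz(L)=\Gamma(Sp(K))$.
\item If $K$ is compact and has at least two points, then $Dz(L)=\omega\cdot\Gamma(Sz^\sigma(K))$.
\end{enumerate}
\end{theorem}

H\'ajek and Schlumprecht \cite{HS} proved that $Dz(X)\leqslant\omega\cdot Sz(X)$ when $Sz(X)$ is countable, and Causey \cite{CauseyNote} extended this to all compact convex sets. With \eqref{eq:causey}, this determines $Dz(L)$ when $Sz(K)\geqslant\omega^\omega$ and leaves two candidates otherwise. Theorem \ref{thm:dz} decides between them, and it recovers their inequality because $Sz^\sigma\leqslant Sz$. Exact values were known for particular classes, such as $C(K)$ spaces \cite{HLP,CauseyCK}. The lowest case, $Dz(L)\leqslant\omega$, corresponds to Tu's theorem \cite{Tu} that super weak compactness passes to closed convex hulls (see also \cite{LR}). Thus $\sigma$ may be thought of as measuring the failure of super weak compactness, although we never use this description.

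It was also shown in \cite{Causey} that $Sz(A\otimes B)=\max\{Sz(A),Sz(B)\}$ for non-zero operators, where $A\otimes B:X\inj Y\to X_1\inj Y_1$ is induced by $A:X\to X_1$ and $B:Y\to Y_1$. For the dentability index there is one family of exceptions.

\begin{theorem}\label{thm:tensor}
For non-zero operators $A$ and $B$,
$$\max\{Dz(A),Dz(B)\}\leqslant Dz(A\otimes B)\leqslant\max\{Dz(A),\omega\cdot Sz(B)\}.$$
Consequently $Dz(A\otimes B)=\max\{Dz(A),Dz(B)\}$ unless
$$Sz(A)=Dz(A)=Sz(B)=Dz(B)=\omega^n\quad\text{for some }n\in\nn,$$
and in that case $Dz(A\otimes B)\in\{\omega^n,\omega^{n+1}\}$.
\end{theorem}

Identity operators give the same statement for $X\inj Y$. Our last theorem shows which of the two values occur for Banach spaces. In particular, when $n\geqslant2$ the four indices do not determine the answer.

\begin{theorem}\label{thm:exc}
\begin{enumerate}[(i)]
\item If $Sz(X)=Dz(X)=Sz(Y)=Dz(Y)=\omega$, then $Dz(X\inj Y)=\omega^2$.
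\item For every integer $n\geqslant2$ there are separable Banach spaces $X$ and $Y$ such that $Sz(X)=Dz(X)=Sz(Y)=Dz(Y)=\omega^n$, while
$$Dz(X\inj X)=\omega^n\quad\text{and}\quad Dz(Y\inj Y)=\omega^{n+1}.$$
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems \ref{thm:dz} and \ref{thm:tensor}}

Every derivation in this paper is monotone under inclusion, and its derived sets shrink as $\ee$ grows. By compactness, its index at a fixed $\ee$ is never a limit ordinal. If $D^\alpha(K)\subset E^{\alpha'}(K)$ for all compact $K$, or for all compact convex $K$, then by induction $D^{\alpha\beta}(K)\subset E^{\alpha'\beta}(K)$ for the same sets and all $\beta$. Similarly, the classes $\cR^\alpha_\ee$ are closed under bounded supersets and decrease in both $\alpha$ and $\ee$, and $Sp_\ee(A)$ is never a limit ordinal. We use these remarks without comment.

The following facts are standard. Items $(i)$ and $(ii)$ are in \cite[Section 2]{LPR}, and the argument for $(iii)$ is the one in \cite[Proposition 2.1]{Causey}.

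\begin{proposition}\label{facts}
Let $\eta$ be a measure of non-compactness on $X^*$, let $K$ be compact, and let $C$ be compact and convex.
\begin{enumerate}[(i)]
\item If $A\subset K\setminus f_{\eta,\ee}(K)$ is compact, then $\eta(A)\leqslant\ee$.
\item A point $y^*\in C$ lies outside $c_{\eta,\ee}(C)$ if and only if there are $x\in X$ and $t\in\rr$ with $\la y^*,x\ra>t$ and $\eta(C\cap\{x\geqslant t\})\leqslant\ee$.
\item $Dz(C)$ is a gamma number, and it is at least $\omega$ if $C$ has two distinct points. If $\eta$ is affinely homogeneous, $Sz^\eta(C)$ is a gamma number.
\item The Hausdorff measure
$$\chi(A)=\inf\{\lambda>0:A\subset F+\lambda B_{X^*}\text{ for some finite }F\}$$
is an affinely homogeneous, $1$-convexifiable measure of non-compactness, and $Sz^\chi(K)=Sz(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Finitely many closed sets $W$ with $\eta(K\cap W)\leqslant\ee$ cover $A$.

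$(ii)$ For necessity, separate $y^*$ from $c_{\eta,\ee}(C)$ and apply $(i)$. Conversely, the stated condition gives $f_{\eta,\ee}(C)\subset\{x\leqslant t\}$, and this half-space is closed and convex.

$(iii)$ Let $D_\ee$ be $d_\ee$ or $f_{\eta,\ee}$, so that $D^\alpha_{\ee/2}(\frac12x^*+\frac12C)=\frac12x^*+\frac12D_\ee^\alpha(C)$. Suppose $y^*\in D^\alpha_\ee(C)$. Letting $x^*$ range over $C$ gives $\frac12y^*+\frac12C\subset D^\alpha_{\ee/2}(C)$. Deriving $\alpha$ more times gives $D^{\alpha\cdot2}_{\ee/2}(C)\neq\varnothing$. So the ordinals below the index are closed under doubling, and the index is a gamma number. Finally, the midpoint of a segment in $C$ of length greater than $2\ee$ lies in $d_\ee(C)$.

$(iv)$ If $A\subset F+\lambda B_{X^*}$, then $\cco(A)\subset\mathrm{co}(F)+\lambda B_{X^*}$, and $\mathrm{co}(F)$ is norm compact. This gives convexifiability. The other axioms and the inclusion $f_{\chi,\ee}(K)\subset s_\ee(K)$ are immediate. If $x^*\in K\setminus f_{\chi,\ee}(K)$, then finitely many closed balls of radius $5\ee/4$ cover a neighborhood of $x^*$ in $K$. A smaller neighborhood meets only those balls which contain $x^*$, so $x^*\notin s_{5\ee}(K)$.
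\end{proof}

The next two propositions are proved in Section \ref{sec:comb}, and Theorem \ref{thm:main} is proved in Sections \ref{sec:main} and \ref{sec:key}. Of the results in this section and the next, those proofs use only Proposition \ref{facts}.

\begin{proposition}\label{sigma}
Let $A,A'\subset X^*$ be bounded and let $T:Y\to X$ be a non-zero operator.
\begin{enumerate}[(i)]
\item $Sp_\ee(\overline A)=Sp_\ee(A)$ and $Sp_{\|T\|\ee}(T^*A)\leqslant Sp_\ee(A)$. Hence $\sigma(T^*A)\leqslant\|T\|\sigma(A)$.
\item $\sigma$ is an affinely homogeneous, $1$-convexifiable measure of non-compactness with $b=2$. It satisfies $\sigma(A+A')\leqslant\sigma(A)+\sigma(A')$, and it vanishes identically if $X$ is a Hilbert space.
\item If $K$ is compact, $0<\ee<\delta$, and $\beta$ is an ordinal, then
$$Sp_\ee(K)\leqslant\omega\beta\ \Longrightarrow\ Sz^\sigma_\ee(K)\leqslant\beta\ \Longrightarrow\ Sp_\delta(K)\leqslant\omega\beta.$$
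\end{enumerate}
\end{proposition}

\begin{proposition}\label{dent}
Let $0<\ee<\delta$ and let $C\subset RB_{X^*}$ be compact and convex.
\begin{enumerate}[(i)]
\item If $k\in\nn$ and $k\delta>(k+1)\ee$, then $Sp_\delta(C)\leqslant k\cdot Dz_\ee(C)$.
\item If $C=\cco(K)$ and $Sp_\ee(K)$ is finite, then $Dz_\delta(C)\leqslant Sp_\ee(K)\cdot N$, where $N\in\nn$ depends only on $\ee$, $\delta$ and $R$.
\item $d^\omega_\delta(C)\subset c_{\sigma,\ee}(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dz}]
By Proposition \ref{sigma}$(i)$ we may take $K$ compact.

$(i)$ The second inequality follows from Proposition \ref{dent}$(i)$, since $K\subset L$ and $k\cdot\alpha\leqslant\alpha\cdot k$ for every ordinal $\alpha$ and $k\in\nn$. When $Sp_\ee(K)$ is finite, the first inequality is Proposition \ref{dent}$(ii)$. So suppose that $\omega\beta\leqslant Sp_\ee(K)<\omega(\beta+1)$ with $\beta\geqslant1$, and let $\ee'=(\ee+\delta)/2$. By Proposition \ref{sigma}$(iii)$, $Sz^\sigma_\ee(K)\leqslant\beta+1\leqslant\beta\cdot2$. Theorem \ref{thm:main} gives $Cz^\sigma_{\ee'}(L)\leqslant\beta\cdot2N'$, with $N'$ depending only on $\ee$, $\delta$ and $R$. By Proposition \ref{dent}$(iii)$,
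$$Dz_\delta(L)\leqslant\omega\cdot Cz^\sigma_{\ee'}(L)\leqslant\omega\beta\cdot2N'\leqslant Sp_\ee(K)\cdot2N'.$$

$(ii)$ and $(iii)$ Item $(ii)$ is trivial if $K$ has fewer than two points. Otherwise $Dz(L)$ and $\Gamma(Sp(K))$ are gamma numbers greater than $1$, so each is $\infty$ or has the form $\omega^{1+\xi}$. A non-limit ordinal which is at most $\omega^{1+\xi}$ has all of its finite multiples below $\omega^{1+\xi}$. Hence $(i)$ and Proposition \ref{sigma}$(iii)$ give, for every $\xi$,
$$Dz(L)\leqslant\omega^{1+\xi}\iff Sp(K)\leqslant\omega^{1+\xi}\iff Sz^\sigma(K)\leqslant\omega^\xi.$$
Both formulas follow.
\end{proof}

Our upper estimates for $Sz^\sigma$ all come from the next lemma.

\begin{lemma}\label{rank}
Let $P$ be a compact Hausdorff space, let $\pi:P\to X^*$ be continuous, and let $\phi:P\to[0,\gamma)$ be ordinal valued. Suppose that each $p\in P$ has a neighborhood $U$ on which $\phi\leqslant\phi(p)$ and for which
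$$\sigma\bigl(\pi(\{q\in U:\phi(q)=\phi(p)\})\bigr)\leqslant\ee.$$
Then $Sz^\sigma_\ee(\pi(P))\leqslant\gamma$.
\end{lemma}

\begin{proof}
The sets $P_\alpha=\{\phi\geqslant\alpha\}$ are closed. We show by induction that $f^\alpha_{\sigma,\ee}(\pi(P))\subset\pi(P_\alpha)$. Limit steps follow from compactness. For a successor step, let $x^*\in\pi(P_\alpha)\setminus\pi(P_{\alpha+1})$, and take a closed neighborhood $W$ of $x^*$ which misses $\pi(P_{\alpha+1})$. The set $Q=P_\alpha\cap\pi^{-1}(W)$ is compact, and $\phi=\alpha$ on $Q$. Covering $Q$ by finitely many of the given neighborhoods of its points, we get $\sigma(\pi(P_\alpha)\cap W)=\sigma(\pi(Q))\leqslant\ee$. Thus $f_{\sigma,\ee}(\pi(P_\alpha))\subset\pi(P_{\alpha+1})$.
\end{proof}

Let $K_1\subset X^*$ and $K_2\subset Y^*$ be compact. The map $(x^*,y^*)\mapsto x^*\otimes y^*$ from $K_1\times K_2$ to $(X\inj Y)^*$ is continuous, since it is bounded and continuous when tested on elementary tensors. Its image $K_1\otimes K_2$ is therefore compact. If $\cco(K_1)=A^*B_{X_1^*}$ and $\cco(K_2)=B^*B_{Y_1^*}$, then
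\begin{equation}\label{eq:hull}
\cco(K_1\otimes K_2)=(A\otimes B)^*B_{(X_1\inj Y_1)^*},
\end{equation}
because both sides are compact and convex with support function $u\mapsto\|(A\otimes B)u\|$. We will also use the natural sum $\oplus$ of ordinals. It is strictly increasing in each variable, and $[0,\omega^\xi)$ is closed under it.

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Assume $\|A\|=\|B\|=1$, and put $K_1=A^*B_{X_1^*}$ and $K_2=B^*B_{Y_1^*}$. Choose $y\in Y$ at which some member of $K_2$ takes the value $1$, and let $Tx=x\otimes y$. Then $K_1\subset T^*(K_1\otimes K_2)$, so $Sp(K_1)\leqslant Sp(K_1\otimes K_2)$. Theorem \ref{thm:dz}$(ii)$ and \eqref{eq:hull} give $Dz(A)\leqslant Dz(A\otimes B)$. The same holds for $B$.

For the upper estimate we may assume that its right side is an ordinal, necessarily of the form $\omega^{1+\xi}$. Then $Sz(K_2)\leqslant\omega^\xi$, and $Sz^\sigma(K_1)\leqslant\omega^\xi$ by Theorem \ref{thm:dz}$(iii)$. Fix $\ee>0$. For $(x^*,y^*)\in K_1\times K_2$, let $\alpha$ and $\beta$ be the largest ordinals with $x^*\in f^\alpha_{\sigma,\ee}(K_1)$ and $y^*\in s^\beta_\ee(K_2)$, and set $\phi(x^*,y^*)=\alpha\oplus\beta<\omega^\xi$. Take closed neighborhoods $W_1$ of $x^*$ and $W_2$ of $y^*$ which miss $f^{\alpha+1}_{\sigma,\ee}(K_1)$ and $s_\ee^{\beta+1}(K_2)$ respectively, and for which the sets
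$$M_1=f^\alpha_{\sigma,\ee}(K_1)\cap W_1,\qquad M_2=s^\beta_\ee(K_2)\cap W_2$$
satisfy $\sigma(M_1)\leqslant\ee$ and $\diam(M_2)\leqslant\ee$. On $(K_1\cap W_1)\times(K_2\cap W_2)$ we have $\phi\leqslant\alpha\oplus\beta$, with equality only on $M_1\times M_2$. Moreover,
$$M_1\otimes M_2\subset(M_1\otimes\{y^*\})+\ee B_{(X\inj Y)^*},$$
and $z^*\mapsto z^*\otimes y^*$ is the adjoint of an operator of norm at most $1$. Hence $\sigma(M_1\otimes M_2)\leqslant3\ee$. Since $\ee$ was arbitrary, Lemma \ref{rank} gives $Sz^\sigma(K_1\otimes K_2)\leqslant\omega^\xi$. Therefore $Dz(A\otimes B)\leqslant\omega^{1+\xi}$.

For the last assertion, assume by symmetry that $Sz(B)\leqslant Sz(A)$. If $\omega\cdot Sz(B)\leqslant\max\{Dz(A),Dz(B)\}$, the two estimates give the maximum formula. Otherwise $Sz(B)=\omega^\xi$ for some $\xi$, and all four indices are gamma numbers in $[\omega^\xi,\omega^{1+\xi})$. Then $\xi$ is finite and all four equal $\omega^\xi$. Since $Dz(A)\geqslant\omega$, we have $\xi\geqslant1$. The two estimates leave only the values $\omega^\xi$ and $\omega^{\xi+1}$.
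\end{proof}

\section{Proof of Theorem \ref{thm:exc}}

We need one criterion for $\sigma$ to be large and one for it to vanish.

\begin{lemma}\label{criteria}
Let $A\subset X^*$ be bounded.
\begin{enumerate}[(i)]
\item Let $c>0$. Suppose that for every $k$ there are $x_1^*,\ldots,x_k^*\in A$ such that each $G\subset\{1,\ldots,k\}$ admits $u\in B_X$ with $x_m^*(u)=c1_G(m)$ for all $m\leqslant k$. Then $\sigma(A)\geqslant c$.
\item Suppose that for every $\ee>0$ there is $N$ such that, for each $u\in B_X$, at most $N$ members $x^*$ of $A$ satisfy $|x^*(u)|>\ee$. Then $\sigma(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $\ee<c$, repeated halving shows that any $2^j$ of the points $x_m^*$ form a set in $\cR^j_\ee$.

$(ii)$ For any $u\in B_X$ and $t\in\rr$, one of the sets $A\cap\{u<t\}$ and $A\cap\{u>t+2\ee\}$ has at most $N$ points. A set in $\cR^N_{2\ee}$ has at least $2^N$ points, so $A\notin\cR^{N+1}_{2\ee}$.
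\end{proof}

Fix $n\geqslant2$ and let $\cF$ be the Schreier family $\mathcal S_{n-1}$ of Alspach and Argyros \cite{AA}. We use the following standard properties. The family $\cF$ is a compact subset of $2^\nn$ consisting of finite sets, and it contains every $E$ with $|E|\leqslant\min E$. Its Cantor--Bendixson derivatives $\cF^\alpha$ are hereditary and spreading, so that $E\in\cF^{\alpha+1}$ if and only if $E\cup\{i\}\in\cF^\alpha$ for some $i>\max E$ (where $\max\varnothing=0$). Finally, $\cF^{\omega^{n-1}}=\{\varnothing\}$.

Write the largest $\alpha$ with $E\in\cF^\alpha$ as $\omega\cdot\psi(E)+k(E)$, where $k(E)<\omega$. Then $\psi(E)\leqslant\omega^{n-2}$. Let $U_E$ be the neighborhood of $E$ consisting of the members of $\cF$ which have $E$ as an initial segment. If $F\in U_E\cap\cF^\alpha$, then $E\in\cF^{\alpha+|F\setminus E|}$. Therefore, for $F\in U_E$,
\begin{equation}\label{eq:psi}
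\psi(F)\leqslant\psi(E),\quad\text{and equality implies }|F|\leqslant|E|+k(E).
\end{equation}

Let $H$ be either the scalar field $\mathbb F$ or $\ell_2$. Let $Z_H$ be the completion of the finitely supported sequences $z=(z_i)$ in $H$ under the norm
$$\|z\|=\sup_{E\in\cF}\sum_{i\in E}\|z_i\|.$$
On the compact space $P=\cF\times(B_{H^*})^\nn$, define a continuous map $\pi:P\to Z_H^*$ by
$$\pi(E,(h_i^*))(z)=\sum_{i\in E}h_i^*(z_i).$$
The set $K_H=\pi(P)$ satisfies $\cco(K_H)=B_{Z_H^*}$. Let $M_H$ be the image under $\pi$ of the points with $|E|\leqslant1$. We regard $\psi$ as a function on $P$. By \eqref{eq:psi}, each $p\in P$ has a neighborhood $U$ on which $\psi\leqslant\psi(p)$ and for which
\begin{equation}\label{eq:level}
\pi(\{q\in U:\psi(q)=\psi(p)\})\subset M_H+\cdots+M_H,
\end{equation}
with finitely many summands.

Among any $2m$ natural numbers there are $m$ which are at least $m$, and these form a set in $\cF$. Hence
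\begin{equation}\label{eq:count}
|\{i:\|z_i\|>1/m\}|<2m\qquad(z\in B_{Z_H},\ m\in\nn).
\end{equation}

\begin{lemma}\label{ex1}
For both choices of $H$, $Sz(Z_H)=Dz(Z_H)=\omega^n$.
\end{lemma}

\begin{proof}
For a fixed $h^*$ of norm one, $E\mapsto\pi(E,(h^*,h^*,\ldots))$ is a homeomorphism of $\cF$ onto a $1$-separated subset of $K_H$. On this set $s_{1/2}$ is the Cantor--Bendixson derivation. So the gamma number $Sz(Z_H)$ exceeds $\omega^{n-1}$, and is at least $\omega^n$.

By \eqref{eq:count}, the formal identity $J:Z_H\to\ell_2(H)$ is bounded. Since $M_H\subset J^*B_{\ell_2(H)^*}$, Proposition \ref{sigma} shows that $\sigma$ vanishes on $M_H$ and on the sums in \eqref{eq:level}. Lemma \ref{rank} gives $Sz^\sigma(K_H)\leqslant\omega^{n-1}$. By Theorem \ref{thm:dz}, $Sz(Z_H)\leqslant Dz(Z_H)\leqslant\omega^n$.
\end{proof}

\begin{lemma}\label{ex2}
If $X=Z_{\mathbb F}$, then $Dz(X\inj X)\leqslant\omega^n$.
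\end{lemma}

\begin{proof}
Let $e_i^*$ be the coordinate functionals of $X$. Fix $u\in B_{X\inj X}$ and $m\in\nn$. Put $u_{ij}=(e_i^*\otimes e_j^*)(u)$, and call $(i,j)$ \emph{large} if $|u_{ij}|>1/m$. Each row and each column of $(u_{ij})$ is a member of $B_X$, and so has fewer than $2m$ large entries by \eqref{eq:count}.

Suppose there were $3m$ large pairs in distinct rows and distinct columns. Then $m$ of them, say $(i_l,j_l)$ for $1\leqslant l\leqslant m$, would have both coordinates at least $m$. Choose unimodular scalars $a_l$ with $a_lu_{i_lj_l}=|u_{i_lj_l}|$. For any signs $r_l$, the functionals $\sum_lr_la_le^*_{i_l}$ and $\sum_lr_le^*_{j_l}$ lie in $B_{X^*}$. Applying their tensor product to $u$ and averaging over the signs gives $\sum_l|u_{i_lj_l}|\leqslant1$, a contradiction. So a maximal collection of large pairs in distinct rows and columns has fewer than $3m$ members. Every large pair shares a row or a column with one of these, so there are at most $12m^2$ large pairs.

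By Lemma \ref{criteria}$(ii)$, $\sigma$ vanishes on $D=\{a\,e_i^*\otimes e_j^*:i,j\in\nn,\ a\in\mathbb F,\ a^4=1\}$. It therefore vanishes on $M_{\mathbb F}\otimes M_{\mathbb F}\subset2\,\mathrm{co}(D)$, and on finite sums of copies of this set. By \eqref{eq:level} and bilinearity, Lemma \ref{rank} applies for every $\ee>0$ to the map $(p,q)\mapsto\pi(p)\otimes\pi(q)$ on $P\times P$, with $\phi(p,q)=\psi(p)\oplus\psi(q)<\omega^{n-1}$. Thus $Sz^\sigma(K_{\mathbb F}\otimes K_{\mathbb F})\leqslant\omega^{n-1}$. Now apply \eqref{eq:hull} and Theorem \ref{thm:dz}.
\end{proof}

\begin{lemma}\label{ex3}
If $Y=Z_{\ell_2}$, then $Dz(Y\inj Y)\geqslant\omega^{n+1}$.
\end{lemma}

\begin{proof}
Write $K=K_{\ell_2}$. Let $(e_{i,m})_{m\in\nn}$ be the unit vector basis of the $i$th copy of $\ell_2$, with coordinate functionals $e^*_{i,m}$. We claim that
$$z^*\otimes z^*\in f^\alpha_{\sigma,1/2}(K\otimes K)\quad\text{whenever }E\in\cF^\alpha\text{ and }z^*=\sum_{i\in E}e^*_{i,m_i}.$$
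Only the successor step needs proof. Let $E\in\cF^{\alpha+1}$, and choose $i>\max E$ with $E\cup\{i\}\in\cF^\alpha$. The functionals $w_m^*=(z^*+e^*_{i,m})\otimes(z^*+e^*_{i,m})$ lie in $f^\alpha_{\sigma,1/2}(K\otimes K)$ and converge to $z^*\otimes z^*$. For finite $G\subset\nn$, the tensor $u=\sum_{m\in G}e_{i,m}\otimes e_{i,m}$ has injective norm at most $1$ by the Cauchy--Schwarz inequality, and $w_m^*(u)=1_G(m)$. By Lemma \ref{criteria}$(i)$, $\sigma\geqslant1$ on every tail of $(w_m^*)$. This proves the claim.

Taking $E=\varnothing$ gives $Sz^\sigma(K\otimes K)>\omega^{n-1}$. By \eqref{eq:hull} and Theorem \ref{thm:dz}, $Dz(Y\inj Y)\geqslant\omega\cdot\omega^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Item $(ii)$ follows from Lemmas \ref{ex1}--\ref{ex3} and Theorem \ref{thm:tensor}. In $(i)$, both spaces are infinite dimensional. By Dvoretzky's theorem, $X\inj Y$ contains for each $k$ a $4$-isomorphic copy of $\ell_2^k\inj\ell_2^k$, and hence of its diagonal $\ell_\infty^k$. Extending the coordinate functionals of these copies, we see that the dual ball of $X\inj Y$ satisfies Lemma \ref{criteria}$(i)$ with $c=1/4$. Its index $Sz^\sigma$ thus exceeds $1$, and $Dz(X\inj Y)\geqslant\omega^2$. Theorem \ref{thm:tensor} gives equality.
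\end{proof}

\section{Combinatorics of the splitting rank}\label{sec:comb}

In this section we prove Propositions \ref{sigma} and \ref{dent}. We compare finite splitting ranks with averages over random signs, which do not change on passing to the convex hull.

For a non-empty bounded set $A\subset X^*$, let $h_A(x)=\sup_{x^*\in A}\la x^*,x\ra$. Let $r_1,r_2,\ldots$ be independent, uniformly distributed signs. A sequence $(u_i)$ is \emph{predictable} if each $u_i$ is a $B_X$-valued function of $r_1,\ldots,r_{i-1}$. Put
$$\rho_n(A)=\sup_{(u_i)\text{ predictable}}\Ex\,h_A\Bigl(\frac1n\sum_{i=1}^nr_iu_i\Bigr).$$
This is the sequential Rademacher complexity of Rakhlin, Sridharan and Tewari \cite{RST}. The next lemma is a form of their comparison with the fat-shattering dimension, in which the two scales may be arbitrarily close. The decomposition in its proof is the idea behind Littlestone's mistake bound \cite{Littlestone}.

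\begin{lemma}\label{rad}
Let $A\subset RB_{X^*}$ be non-empty and let $0<\ee<\delta$.
\begin{enumerate}[(i)]
\item If $A\in\cR^n_\ee$, then $\rho_n(A)\geqslant\ee/2$.
\item If $d=Sp_\ee(A)$ is finite, then $\rho_n(A)\leqslant\delta/2+Md/n$, where $M$ depends only on $\ee$, $\delta$ and $R$.
\item $\sigma(A)=2\lim_n\rho_n(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Split $A$ repeatedly, keeping the upper part at step $i$ if $r_i=1$ and the lower part otherwise. This gives a predictable sequence $(u_i)$, numbers $t_i$ depending only on $r_1,\ldots,r_{i-1}$, and for each choice of signs a point $x^*\in A$ with $r_i(\la x^*,u_i\ra-t_i)>\ee/2$ for all $i\leqslant n$. Sum over $i$ and use $\Ex\,r_it_i=0$.

$(ii)$ Let $\ee'=(\ee+\delta)/2$. Choose $\lambda>0$ small and then $Q\geqslant1$ large, so that
$$e^{\lambda\ee'/2}\cosh(\lambda R)+2e^{\lambda R}/Q\leqslant e^{\lambda\delta/2}.$$
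We prove by induction on $n\geqslant0$ that
\begin{equation}\label{eq:exp}
\Ex\sup_{x^*\in A}\exp\Bigl(\lambda\sum_{i=1}^nr_i\la x^*,u_i\ra\Bigr)\leqslant e^{n\lambda\delta/2}Q^{Sp_\ee(A)}
\end{equation}
for all predictable $(u_i)$ and all $A\subset RB_{X^*}$ of finite rank. Here the supremum over the empty set is $0$. The cases $n=0$ and $A=\varnothing$ are trivial.

Let $n\geqslant1$ and $d=Sp_\ee(A)\geqslant1$. The set of $s\in\rr$ with $A\cap\{u_1>s\}\in\cR_\ee^{d-1}$ is non-empty and bounded above. Choose $s$ in this set such that $s+\ee'-\ee$ is not in it, and put
$$A_+=A\cap\{u_1>s+\ee'-\ee\},\quad A_-=A\cap\{u_1<s-\ee\},\quad A_0=A\setminus(A_+\cup A_-).$$
Then $Sp_\ee(A_+)\leqslant d-1$ by the choice of $s$, and $Sp_\ee(A_-)\leqslant d-1$ because $A\notin\cR^d_\ee$. There is also $c\in[-R,R]$ with $|\la x^*,u_1\ra-c|\leqslant\ee'/2$ on $A_0$. Bound the supremum over $A$ by the sum of the suprema over the three parts, and apply the inductive hypothesis conditionally on $r_1$. The left side of \eqref{eq:exp} is then at most
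$$e^{(n-1)\lambda\delta/2}\bigl(e^{\lambda\ee'/2}\cosh(\lambda c)\,Q^d+2e^{\lambda R}Q^{d-1}\bigr)\leqslant e^{n\lambda\delta/2}Q^d.$$
This proves \eqref{eq:exp}. Jensen's inequality now gives $(ii)$ with $M=\lambda^{-1}\log Q$.

$(iii)$ We have $\rho_n(A)\geqslant0$. Apply $(i)$ with $\ee<\sigma(A)$ and $(ii)$ with $\ee>\sigma(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sigma}]
$(i)$ Induction on $\alpha$ shows that $\overline A\cap V\in\cR^\alpha_\ee$ implies $A\cap V\in\cR^\alpha_\ee$ for every open set $V$. It also shows that $T^*A\in\cR^\alpha_{\|T\|\ee}$ implies $A\in\cR^\alpha_\ee$, since a splitting of $T^*A$ by $y\in B_Y$ is the image of a splitting of $A$ by $Ty/\|T\|$.

$(ii)$ Each $\rho_n$ is subadditive, positively homogeneous, and invariant under translations and closed convex hulls. It vanishes on singletons, and $\rho_n(B_{X^*})\leqslant1$. In a Hilbert space, orthogonality of martingale differences gives $\rho_n(B_{X^*})\leqslant n^{-1/2}$. By Lemma \ref{rad}$(iii)$, only the axiom on unions remains. It follows from the implication
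$$A\cup A'\in\cR^{m+k}_\ee,\ A'\notin\cR^k_\ee\ \Longrightarrow\ A\in\cR^m_\ee\qquad(0\leqslant m,k<\omega).$$
This is clear for $m=0$. To pass from $m$ to $m+1$, split $A\cup A'$ and apply the case $m$ in each of the two half-spaces.

$(iii)$ Write $K_\beta=f^\beta_{\sigma,\ee}(K)$. It suffices to prove the following by induction on $\beta$.
\begin{enumerate}[(a)]
\item If $V$ is open and meets $K_\beta$, then $K\cap V\in\cR_\ee^{\omega\beta}$.
\item If $F\subset K$ is compact and $F\in\cR_\delta^{\omega\beta}$, then $F$ meets $K_\beta$.
\end{enumerate}
Both are clear for $\beta=0$, and the limit steps follow from the definitions and compactness. Assume that both hold for $\beta$.

Starting from (a), induction on $m<\omega$ shows that $K_\beta\cap V\in\cR^m_\ee$ implies $K\cap V\in\cR_\ee^{\omega\beta+m}$ for all open $V$. If $V$ meets $K_{\beta+1}$, then $\sigma(K_\beta\cap V)>\ee$, so the hypothesis of this implication holds for every $m$. This gives (a) for $\beta+1$.

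Fix $\ee'\in(\ee,\delta)$. Starting from (b), induction on $m$ shows that $F\in\cR_\delta^{\omega\beta+m}$ implies $F\cap K_\beta\in\cR^m_{\ee'}$ for all compact $F\subset K$. For the inductive step, use the compact sets $F\cap\{x\leqslant t\}$ and $F\cap\{x\geqslant t+\delta\}$. They lie in $\{x<t'\}$ and $\{x>t'+\ee'\}$ respectively, where $t'=t+(\delta-\ee')/2$. So if $F\in\cR_\delta^{\omega(\beta+1)}$, then $\sigma(F\cap K_\beta)\geqslant\ee'>\ee$, and $F$ meets $K_{\beta+1}$ by Proposition \ref{facts}$(i)$.
\end{proof}

We pass from splitting to dentability through midpoints, as in Lancien's work \cite{Lancien}. For a compact convex set $C$, let
$$m_\delta(C)=\cco\bigl\{\tfrac12(y^*+z^*):y^*,z^*\in C,\ \|y^*-z^*\|\geqslant\delta\bigr\}.$$
Item $(iii)$ below is a dual form of the martingale estimates of Pisier \cite{Pisier}.

\begin{lemma}\label{mid}
Let $C\subset X^*$ be compact and convex.
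\begin{enumerate}[(i)]
\item $d_\delta(C)\subset m_\delta(C)$. If $k\in\nn$ and $k\delta>(k+1)\ee$, then $m^k_\delta(C)\subset d_\ee(C)$.
\item If $C\in\cR^\alpha_\delta$, then $m^\alpha_\delta(C)\neq\varnothing$.
\item If $n\in\nn$, $m^n_\delta(C)\neq\varnothing$, $x\in X$ and $\tau>0$, then
$$h_{m^n_\delta(C)}(x)+\frac{\tau\delta}2\leqslant\sup_{(u_i)\text{ predictable}}\Ex\,h_C\Bigl(x+\frac\tau n\sum_{i=1}^nr_iu_i\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ A point of $C\setminus m_\delta(C)$ lies in an open half-space $V$ missing $m_\delta(C)$. Since $C\cap V$ is convex, its diameter is at most $\delta$. This is the first inclusion.

For the second, suppose that $\{x>t\}$ meets $m^k_\delta(C)$. We must show that $\diam(C\cap\{x>t\})>\ee$. Put $a_j=h_{m^j_\delta(C)}(x)$, so that $a_0\geqslant\cdots\geqslant a_k>t$, and let $\gamma=(a_0-t)/k$. For some $j<k$ we have $a_j-a_{j+1}<\gamma$, and hence $2a_{j+1}-a_j>t-\gamma$. So there are $y^*,z^*\in m^j_\delta(C)$ with $\|y^*-z^*\|\geqslant\delta$ and $\la y^*+z^*,x\ra-a_j>t-\gamma$. In particular, both $\la y^*,x\ra$ and $\la z^*,x\ra$ exceed $t-\gamma$. Take $v^*\in C$ with $\la v^*,x\ra=a_0=t+k\gamma$. The points $(ky^*+v^*)/(k+1)$ and $(kz^*+v^*)/(k+1)$ lie in $C\cap\{x>t\}$, and their distance exceeds $\ee$.

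$(ii)$ Use induction on $\alpha$, with compactness at limit ordinals. If $C\in\cR^{\alpha+1}_\delta$, then $C\cap\{x\leqslant t\}$ and $C\cap\{x\geqslant t+\delta\}$ belong to $\cR_\delta^\alpha$ for some $x\in B_X$ and $t$. By the inductive hypothesis each contains a point of $m^\alpha_\delta(C)$. The midpoint of these two points lies in $m_\delta^{\alpha+1}(C)$.

$(iii)$ For $s>0$, $u\in B_X$ and $y^*,z^*\in C$,
$$\bigl\la\tfrac12(y^*+z^*),x\bigr\ra+\tfrac s2\la y^*-z^*,u\ra=\tfrac12\la y^*,x+su\ra+\tfrac12\la z^*,x-su\ra\leqslant\Ex\,h_C(x+sr_1u).$$
Taking suprema gives $h_{m_\delta(C)}(x)+s\delta/2\leqslant\sup_{u\in B_X}\Ex\,h_C(x+sr_1u)$ for every $x$. Apply this with $s=\tau/n$ to $m^{n-1}_\delta(C),\ldots,m_\delta(C),C$ in turn. At each step, choose an almost optimal $u$ for each value of the preceding signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dent}]
$(i)$ If $d^\alpha_\ee(C)=\varnothing$, then $m^{k\alpha}_\delta(C)=\varnothing$ by Lemma \ref{mid}$(i)$. So $C\notin\cR^{k\alpha}_\delta$ by Lemma \ref{mid}$(ii)$.

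$(ii)$ Let $\ee'=(\ee+\delta)/2$. If $n\in\nn$ and $d^n_\delta(C)\neq\varnothing$, then $m^n_\delta(C)\neq\varnothing$. Lemma \ref{mid}$(iii)$ with $x=0$ and Lemma \ref{rad}$(ii)$ give
$$\delta/2\leqslant\rho_n(C)=\rho_n(K)\leqslant\ee'/2+M\,Sp_\ee(K)/n.$$
Thus any integer $N>2M/(\delta-\ee')$ will do.

$(iii)$ Let $y^*\in d^\omega_\delta(C)\subset m^\omega_\delta(C)$, suppose $\la y^*,x\ra>t$, and put $S=C\cap\{x\geqslant t\}$. By Proposition \ref{facts}$(ii)$, it suffices to show that $\sigma(S)\geqslant\delta$. Let $C_j=m^j_\delta(C)$ and $a_j=h_{C_j}(x)$. The numbers $a_j$ decrease to a limit $a>t$. Choose $\tau>0$ with $t+\tau R\leqslant a-\tau R$. For every $v\in B_X$,
$$h_{C_j}(x+\tau v)\leqslant a_j+\tau h_S(v).$$
Indeed, the bound is clear on $C_j\cap S$, while on $C_j\setminus S$ the values at $x+\tau v$ are at most $t+\tau R\leqslant a_j-\tau R$. Lemma \ref{mid}$(iii)$ applied to $C_j$ now yields $a_{j+n}+\tau\delta/2\leqslant a_j+\tau\rho_n(S)$. Letting $j\to\infty$ gives $\rho_n(S)\geqslant\delta/2$ for all $n$. By Lemma \ref{rad}$(iii)$, $\sigma(S)\geqslant\delta$.
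\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As in \cite{LPR}, we regard $\omega^\xi$ steps of one derivation as a single step of another. For a measure of non-compactness $\eta$ and an ordinal $\xi$, put
$$\eta_\xi(A)=\inf\{\ee>0:f^{\omega^\xi}_{\eta,\ee}(A)=\varnothing\}.$$
We will show that $1$-convexifiability passes from $\eta$ to $\eta_1$. Since no constant is lost in this step, the induction can continue through limit ordinals. The first lemma is proved for finite $\xi$ in \cite[Section 2]{LPR}, and the same arguments apply in general.

\begin{lemma}\label{iterate}
Let $\eta$ be a measure of non-compactness with constant $b$.
\begin{enumerate}[(i)]
\item Each $\eta_\xi$ is a measure of non-compactness with constant $b$.
\item If $K$ is compact and $0<\ee<\delta$, then $f_{\eta_\xi,\delta}(K)\subset f^{\omega^\xi}_{\eta,\delta}(K)\subset f_{\eta_\xi,\ee}(K)$.
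\item $\eta_0=\eta$ and $\eta_{\xi+1}=(\eta_\xi)_1$. If $\xi$ is a limit ordinal, $\eta_\xi=\inf_{\zeta<\xi}\eta_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_\ee=f_{\eta,\ee}$ and $B=B_{X^*}$.

$(i)$ It suffices to show that, for compact $A,A'$ and every $\alpha$,
$$f^\alpha_\ee(A\cup A')=f^\alpha_\ee(A)\cup f^\alpha_\ee(A'),\qquad f^\alpha_{\ee+b\lambda}(A+\lambda B)\subset f^\alpha_\ee(A)+\lambda B.$$
By induction and compactness we need only treat $\alpha=1$. The equality follows from the axiom on unions. For the inclusion, let $W$ be a closed neighborhood of a point, with $W$ disjoint from the compact set $f_\ee(A)+\lambda B$. The compact set $A_1=A\cap(W+\lambda B)$ misses $f_\ee(A)$, so $\eta(A_1)\leqslant\ee$. Since $(A+\lambda B)\cap W\subset A_1+\lambda B$, the point is not in $f_{\ee+b\lambda}(A+\lambda B)$.

$(ii)$ If a closed neighborhood $W$ of $x^*$ misses $f^{\omega^\xi}_\delta(K)$, then $f^{\omega^\xi}_\delta(K\cap W)=\varnothing$, so $\eta_\xi(K\cap W)\leqslant\delta$. This gives the first inclusion. Conversely, suppose $\eta_\xi(K\cap W)\leqslant\ee$, so that $f^{\omega^\xi}_\delta(K\cap W)=\varnothing$. If two compact sets have the same trace on an open set, then so do their derived sets of every order. Hence $f^{\omega^\xi}_\delta(K)$ misses the interior of $W$.

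$(iii)$ The first equality follows from Proposition \ref{facts}$(i)$, the second by iterating $(ii)$ $\omega$ times, and the third from compactness.
\end{proof}

The whole induction rests on one statement about finitely many derivations, which we prove in the last section. By an \emph{affine function} on $X^*$ we mean one of the form $\la\cdot,x\ra+c$ with $x\in X$ and $c\in\rr$.

\begin{lemma}\label{key}
Let $\eta$ be a $1$-convexifiable measure of non-compactness with constant $b$, and let $K\subset RB_{X^*}$ be compact. Let $n,k\in\nn$ with $k\geqslant4$, let $\ee>0$, and let $\delta\geqslant\ee+6bR/k$. Suppose that $g$ is an affine function, non-negative on $K$, such that
$$f^n_{\eta,\ee}(K\cap\{g\leqslant nk\})=\varnothing.$$
Then $c^{nk}_{\eta,\delta}(\cco(K))\subset\{g\geqslant1\}$. In particular, taking $g=0$, if $f^n_{\eta,\ee}(K)=\varnothing$ then $c^{nk}_{\eta,\delta}(\cco(K))=\varnothing$.
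\end{lemma}

The inclusion in the next proposition should be compared with \cite[Section 4]{LPR}, where a version for $\xi=1$ is proved for sublinear measures under an additional hypothesis.

\begin{proposition}\label{induction}
Let $\eta$ be a $1$-convexifiable measure of non-compactness and let $\xi$ be an ordinal. Then $\eta_\xi$ is $1$-convexifiable, and
\begin{equation}\label{eq:local}
c^{\omega^\xi}_{\eta,\delta}(C)\subset c_{\eta_\xi,\ee}(C)
\end{equation}
whenever $C$ is compact and convex and $0<\ee<\delta$.
\end{proposition}

\begin{proof}
The case $\xi=0$ is trivial. In each of the other cases, $\ee'$ denotes a number in $(\ee,\delta)$.

\emph{The case $\xi=1$.} If $\eta_1(A)<\lambda$, then $f^n_{\eta,\lambda}(A)=\varnothing$ for some $n\in\nn$. Lemma \ref{key} with $g=0$ and $k\to\infty$ gives $\eta_1(\cco(A))\leqslant\lambda$. So $\eta_1$ is $1$-convexifiable.

Now let $C\subset RB_{X^*}$ and $y^*\in C\setminus c_{\eta_1,\ee}(C)$. By Proposition \ref{facts}$(ii)$, there are $x$ and $t$ such that $\tau=\la y^*,x\ra-t>0$ and $S=C\cap\{x\geqslant t\}$ satisfies $\eta_1(S)\leqslant\ee$. Choose $n$ with $f^n_{\eta,\ee'}(S)=\varnothing$, and $k\geqslant4$ with $\ee'+6bR/k\leqslant\delta$. Suppose that $y^*$ belongs to $C_j=c^j_{\eta,\delta}(C)$ for all $j<\omega$. Then $a_j=h_{C_j}(x)\geqslant t+\tau$ for all $j$. The affine function
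$$g=\frac{nk}\tau\bigl(a_j-\la\cdot,x\ra\bigr)$$
is non-negative on $C_j$, and $C_j\cap\{g\leqslant nk\}\subset S$. By Lemma \ref{key}, $g\geqslant1$ on $C_{j+nk}$. That is, $a_{j+nk}\leqslant a_j-\tau/(nk)$ for every $j$. This contradicts the lower bound on $a_j$, so $y^*\notin c^\omega_{\eta,\delta}(C)$.

\emph{Successor steps.} Assume the result for $\xi$, and apply the case just proved to $\theta=\eta_\xi$. It shows that $\eta_{\xi+1}=\theta_1$ is $1$-convexifiable. Iterating \eqref{eq:local} $\omega$ times, we also get
$$c^{\omega^{\xi+1}}_{\eta,\delta}(C)\subset c^\omega_{\theta,\ee'}(C)\subset c_{\theta_1,\ee}(C).$$

\emph{Limit steps.} The measure $\eta_\xi=\inf_{\zeta<\xi}\eta_\zeta$ is $1$-convexifiable because each $\eta_\zeta$ is. Let $y^*\in C\setminus c_{\eta_\xi,\ee}(C)$, and choose $x,t$ with $\la y^*,x\ra>t$ and $\eta_\xi(C\cap\{x\geqslant t\})\leqslant\ee$. Then $\eta_\zeta(C\cap\{x\geqslant t\})\leqslant\ee'$ for some $\zeta<\xi$, so $y^*\notin c_{\eta_\zeta,\ee'}(C)$. By the inductive hypothesis, this last set contains $c^{\omega^\zeta}_{\eta,\delta}(C)$, and hence $c^{\omega^\xi}_{\eta,\delta}(C)$.
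\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K$ is non-empty.

$(i)$ The inequality $Sz^\eta_\delta(L)\leqslant Cz^\eta_\delta(L)$ is clear. For the rest, we first reduce to $\kappa=1$. Define
$$\tilde\eta(A)=\inf\{\eta(A'):A'\text{ compact},\ A\subset\cco(A')\}.$$
This function is monotone and invariant under closed convex hulls, and $\tilde\eta\leqslant\eta\leqslant\kappa\tilde\eta$. It is a measure of non-compactness with constant $b$, because
$$\cco(A')\cup\cco(A'')\subset\cco(A'\cup A''),\qquad\cco(A')+\lambda B_{X^*}\subset\cco(A'+\lambda B_{X^*}).$$
Since $Sz^{\tilde\eta}_\ee(K)\leqslant Sz^\eta_\ee(K)$ and $Cz^\eta_\delta(L)\leqslant Cz^{\tilde\eta}_{\delta/\kappa}(L)$, we may replace $\eta$ by $\tilde\eta$ and $\delta$ by $\delta/\kappa$.

So let $\kappa=1$. Let $k\geqslant4$ be the least integer with $\ee'=\ee+6bR/k<\delta$. We may assume that $\alpha=Sz^\eta_\ee(K)$ is an ordinal. Choose an ordinal $\zeta$ and $n\in\nn$ with $\omega^\zeta n\leqslant\alpha<\omega^\zeta(n+1)$, and let $\theta=\eta_\zeta$. By Lemma \ref{iterate}$(ii)$,
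$$f^{2n}_{\theta,\ee}(K)\subset f^{\omega^\zeta\cdot2n}_{\eta,\ee}(K)=\varnothing.$$
By Proposition \ref{induction}, Lemma \ref{key} applies to $\theta$, and it gives $c^{2nk}_{\theta,\ee'}(L)=\varnothing$. Iterating \eqref{eq:local}, we obtain
$$Cz^\eta_\delta(L)\leqslant\omega^\zeta\cdot2nk\leqslant\alpha\cdot2k.$$
Thus $N=2k$ works. Now suppose $\alpha\leqslant\omega^\xi$. If $\xi\geqslant1$, then $\alpha<\omega^\xi$, so $\alpha\cdot N<\omega^\xi$. If $\xi=0$, then $\eta(L)=\eta(K)\leqslant\ee$, so $Cz^\eta_\delta(L)\leqslant1$.

$(ii)$ By Proposition \ref{facts}$(iii)$, $Sz^\eta(L)$ is a gamma number, so $\Gamma(Sz^\eta(K))\leqslant Sz^\eta(L)\leqslant Cz^\eta(L)$. The last assertion of $(i)$ gives $Cz^\eta(L)\leqslant\Gamma(Sz^\eta(K))$.
\end{proof}

\section{The proof of Lemma \ref{key}}\label{sec:key}

We count the derivations which a point of $K$ survives, and extend this count to the convex hull by the upper envelope familiar from Choquet theory. After adding $g$, the level sets of the envelope will contain the successive slice derivatives of the hull.

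\begin{proof}[Proof of Lemma \ref{key}]
Assume $K\neq\varnothing$ and let $L=\cco(K)$. For $0\leqslant j\leqslant n$, put $S_j=f^j_{\eta,\ee}(K\cap\{g\leqslant nk\})$, so that $S_n=\varnothing$. Let $\phi=\sum_{j=1}^{n-1}1_{S_j}$, an upper semicontinuous function on $K$. The Radon probability measures on $K$ form a compact convex set $P(K)$. The barycenter map from $P(K)$ onto $L$ is continuous and affine, and $\mu\mapsto\int\phi\,d\mu$ is upper semicontinuous. Hence
$$\Phi(z^*)=\max\Bigl\{\int\phi\,d\mu:\mu\in P(K)\text{ has barycenter }z^*\Bigr\}$$
is a concave, upper semicontinuous function on $L$. It satisfies $0\leqslant\Phi\leqslant n-1$, and $\Phi\geqslant\phi$ on $K$. The sets
$$L_i=\{z^*\in L:\Phi(z^*)+g(z^*)\geqslant i/k\},\qquad0\leqslant i\leqslant nk,$$
are compact and convex, with $L_0=L$ and $L_{nk}\subset\{g\geqslant1\}$. It therefore suffices to prove that $f_{\eta,\delta}(L_i)\subset L_{i+1}$ for $i<nk$.

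Fix $y^*\in L_i\setminus L_{i+1}$. The point $(y^*,(i+1)/k-g(y^*))$ lies strictly above the closed convex set $\{(z^*,s)\in L\times\rr:s\leqslant\Phi(z^*)\}$. Separating them gives an affine function $a$ such that
$$a\geqslant\Phi\text{ on }L\quad\text{and}\quad a(y^*)+g(y^*)<(i+1)/k.$$
Then $W=\{a+g\leqslant(i+1)/k\}$ is a closed neighborhood of $y^*$. We will show that $\eta(L_i\cap W)\leqslant\delta$.

For $0\leqslant j<n$, the compact set $A_j=S_j\cap\{a\leqslant j+\frac12\}$ misses $S_{j+1}$, because $a\geqslant\phi\geqslant j+1$ there. By Proposition \ref{facts}$(i)$, the set $A=\bigcup_{j<n}A_j$ satisfies $\eta(A)\leqslant\ee$. Since $\phi=j$ on $S_j\setminus S_{j+1}$, we also have
$$K\setminus A\subset\{g>nk\}\cup\{a-\phi>\tfrac12\}.$$

Let $z^*\in L_i\cap W$, and let $\mu\in P(K)$ attain the maximum defining $\Phi(z^*)$. The functions $a-\phi$ and $g$ are non-negative on $K$, and
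$$\int(a-\phi)\,d\mu=a(z^*)-\Phi(z^*)\leqslant\frac1k,\qquad\int g\,d\mu=g(z^*)\leqslant\frac{i+1}k\leqslant n.$$
By Markov's inequality, $p=\mu(K\setminus A)\leqslant3/k<1$. Splitting $\mu$ between $A$ and its complement, we may write $z^*=(1-p)z_1^*+pz_2^*$ with $z_1^*\in\cco(A)$ and $z_2^*\in L$. Hence $\|z^*-z_1^*\|\leqslant6R/k$, and
$$L_i\cap W\subset\cco(A)+\frac{6R}kB_{X^*}.$$
Since $\eta$ is $1$-convexifiable, $\eta(L_i\cap W)\leqslant\ee+6bR/k\leqslant\delta$. Thus $y^*\notin f_{\eta,\delta}(L_i)$.
\end{proof}

\end{document}
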